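\documentclass[aps,prl,reprint,amssymb]{revtex4-2}
\usepackage{amsmath,hyperref}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\U}{\mathcal U}
\newcommand{\hx}{\hat x}

\begin{document}

\title{A critical branching process governs separation, spectra and capacity in driven reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations by Roig, Mu\~noz and Morales indicate that separability, readout performance and representation geometry in a random reservoir are best near marginal driven stability. We prove such a link for large Gaussian $\tanh$ reservoirs with inputs of constant power, a form that any bounded signal takes after one channel is appended. State overlaps are generating functions of a branching process, which is critical exactly when the driven Lyapunov exponent $\Lambda$ vanishes. Linear readouts are universal at every gain, but the separation margin for remote inputs has its unique maximum at $\Lambda=0$, with an explicit scaling function. For ergodic symbolic or smooth chaotic drives of entropy rate $h>0$, the critical variance beyond $M$ principal components is asymptotically $h/(b\ln M)$, with $b$ explicit, and only there does the readout capacity grow with the largest possible exponent. For drives with exponentially concentrated entropy, the nearby spectral exponent is $\mu=1+2|\Lambda|/h+o(|\Lambda|)$. The smoothness bound set by the input dimension is therefore violated before the edge is reached.
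\end{abstract}

\maketitle

Recurrent systems have long been thought to compute best between order and chaos \cite{Langton,BN}. Reservoir computing makes this idea testable, since the recurrent weights stay fixed and a single gain carries the network across the transition \cite{Jaeger}. Mean-field studies find that separation and memory are enhanced near the transition, with the position of the optimum depending on the model and the observable \cite{BN,Toyoizumi,Schuecker,Haruna}.

Two geometric criteria have sharpened the question. Sugiura \emph{et al.} showed that a fixed reservoir is universal with polynomial readouts exactly when it has the neighborhood separation property (NSP) \cite{Sugiura}. Stringer \emph{et al.} showed that a smooth code for a $d_\ell$-dimensional input, with covariance eigenvalues $\lambda_n\sim n^{-\mu}$, must have $\mu\ge1+2/d_\ell$ \cite{Stringer}. Roig, Mu\~noz and Morales \cite{Roig} carried the first criterion over to discrete time and, continuing Ref.~\cite{MM}, compared both with the dynamics. They observed that a separation margin and task performance peak near marginal driven stability, where the fitted $\mu$ is close to $1+2/d_\ell$. That link rests on simulations and qualitative arguments.

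Existing theory does not supply the link. Universality with linear readouts is known for networks adapted to the task \cite{GO,Alvarez}, for specially structured random networks \cite{GGO}, and for random equations linear in the state \cite{Cirone}. Covariance spectra are known for linear networks driven by noise \cite{HuS}, and mean-field theory gives power laws for chaotic networks responding to static stimuli \cite{Bauer}.

Here we derive the link for the model of Ref.~\cite{Roig} in the large-network limit. We prove that universality holds at every gain, that the separation margin peaks exactly at the edge, and that the spectrum and readout capacity there are fixed by the entropy rate of the input. To our knowledge these results are new. They build on the known kernel limit of recurrent networks \cite{Hermans,Yang} and on the correspondence between composed feedforward kernels and branching processes \cite{Daniely,Liang}. The additional step is to record the generations at which the input enters the branching process. This ties its lifetime to the information that the state holds about the past.

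The reservoir has $N$ units. On receiving an input $a\in\U\subset\mathbb R^d$, its state changes as
\begin{equation}
x\mapsto\phi(\rho W^{\rm res}x+\varepsilon W^{\rm in}a),\qquad\phi=\tanh,
\label{model}
\end{equation}
where the entries of $W^{\rm res}$ and $W^{\rm in}$ are independent centered Gaussians of variances $1/N$ and $1/d$. We fix $\varepsilon>0$ and vary $\rho>0$. The set $\U$ is compact, has at least two points, and satisfies
\begin{equation}
\|a\|=1,\qquad a\cdot a'\ge0\qquad(a,a'\in\U).
\label{sphere}
\end{equation}
One-hot symbols qualify. So does any bounded signal $v$, such as a Lorenz series, once it is scaled to $\|v\|^2\le1/2$ and given the extra channel $(1-\|v\|^2)^{1/2}$. Define $q$ and $\kappa$ by
\begin{equation}
q=\rho^2\kappa+\varepsilon^2/d,\quad\kappa=\E\phi(X)^2,\quad X\sim\mathcal N(0,q),
\label{q}
\end{equation}
and start from $x_0=\sqrt\kappa\,(1,\dots,1)$, which has the stationary norm.

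We index sequences by lag: in $u=(u_0,u_1,\dots)$, the entry $u_0$ is the latest input. The length is $|u|$, and $u^{[k]}$ keeps at most the latest $k$ entries. A finite sequence produces a state $\mathbf f(u)$, which we normalize as $\hx(u)=\mathbf f(u)/\sqrt{N\kappa}$.

If $\U$ contains an arc, exact NSP fails for every finite $N$ and every gain. Indeed, $\U^{N+1}$ then contains an $N$-sphere, and by the Borsuk--Ulam theorem two of its points have the same state. This is in line with the discontinuity of universal reservoirs found in Ref.~\cite{Sugiura}. We therefore let $N\to\infty$ first, in probability over the weights, and the sequence length $T\to\infty$ afterwards.

For Gaussians $X,X'$ of variance $q$ and correlation $c$, the Hermite expansion of $\phi$ gives
\begin{equation}
G(c)=\frac{\E\phi(X)\phi(X')}{\kappa}=\sum_{n\ge1}g_nc^n,
\end{equation}
with $g_n\ge0$ and $\sum g_n=1$. Let $p=\varepsilon^2/(dq)$ be the share of the variance supplied by the input. Build a random tree from one individual in generation $0$. Each individual draws $n$ links with probability $g_n$. Independently, each link is an \emph{input link} with probability $p$, and otherwise leads to a child. Let $L_t$ count the input links of generation $t$, and let $\tau$ be the first empty generation. For sequences of length $T$ (End Matter, Secs.~A.2 and A.3),
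\begin{equation}
\hx(u)\cdot\hx(v)\to K(u,v)=\E\prod_{t<T}(u_t\cdot v_t)^{L_t},
\label{K}
\end{equation}
with $0^0=1$.

The offspring generating function is $\psi(s)=G(p+(1-p)s)$. Its mean is
\begin{equation}
m=\psi'(1)=\rho^2\,\E\phi'(X)^2=e^{2\Lambda}.
\label{m}
\end{equation}
Here $\Lambda$ is the large-$N$ growth rate of an infinitesimal perturbation along any input sequence, that is, the usual input-conditioned Lyapunov exponent \cite{Molgedey}. It vanishes at a unique gain $\rho_c$ (Sec.~A.1). The extinction probability $\zeta=\Pr(\tau<\infty)$ thus equals one exactly when $\Lambda\le0$ \cite{AN}. Our critical amplitudes depend on the reservoir only through
\begin{equation}
b=\tfrac12\psi''(1)=\tfrac12\rho^4\kappa\,\E\phi''(X)^2\quad\text{at }\rho=\rho_c .
\end{equation}

We begin with universality. A \emph{fading-memory task} is a real function $y$ of finite sequences that is continuous at each length and satisfies $\sup_u|y(u)-y(u^{[k]})|\to0$ as $k\to\infty$.

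\begin{thm}
Fix any $\rho>0$, a fading-memory task $y$ and $\eta>0$. There are finitely many sequences $v^i$ and numbers $\alpha_i$, independent of $N$ and $T$, such that the linear readout $w=\sum_i\alpha_i\hx(v^i)$ satisfies, for every $T$,
\[
\lim_{N\to\infty}\Pr\Big(\sup_{|u|\le T}|w\cdot\hx(u)-y(u)|<\eta\Big)=1.
\]
For $\rho<1/2$ the supremum may be taken over all lengths.
\end{thm}

Thus large unstructured reservoirs need no polynomial readout (Sec.~B.1). Since the theorem also covers strongly contracting and chaotic reservoirs, universality alone does not select the edge.

The separation margin of Ref.~\cite{Roig} does select it. From now on the drive is a stationary ergodic process, with law $\nu$ on the infinite histories $\U^{\mathbb N}$ and Kolmogorov--Sinai entropy $0<h<\infty$ per step. Given $u\in\U^{\mathbb N}$, form a cloud of states $\hx$ by fixing the latest $k$ inputs to $u^{[k]}$ and drawing the earlier $T-k$ from $\nu$. The margin of two clouds is the distance between their centroids minus the sum of their radii. Let $\Delta(u,v)$ be its limit as $N$, $T$ and $k$ tend to infinity, in that order. Fix an overlap $c<1$ that occurs in $\U$. The margin guaranteed by a difference at lag $j$ is
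\begin{equation}
\Delta_j=\min\{\Delta(u,v):u_j\cdot v_j\le c\}.
\end{equation}

\begin{thm}
All pairs $u\ne v$ have $\Delta(u,v)>0$ if and only if $\Lambda\le0$. For every sufficiently large $j$, the unique maximum of $\Delta_j$ over $\rho>0$ is at $\rho_c$. If $j\to\infty$ and $2\Lambda j\to\xi\in\mathbb R$, then
\begin{equation}
\sqrt{bj}\,\Delta_j\to\sqrt{\frac{2|\xi|}{e^{|\xi|}-1}}-2\sqrt{\max(\xi,0)},
\label{scaling}
\end{equation}
where the right side is $\sqrt2$ at $\xi=0$.
\end{thm}

The proof is in Sec.~B.2. The peak has height $\sqrt{2/(bj)}$ and width of order $1/j$. It falls linearly on the stable side and as a square root on the chaotic side, where it changes sign at $\xi=\ln(3/2)$. This asymmetry is consistent with the optimum seen at $\Lambda\simeq0^-$ in Ref.~\cite{Roig}.

We next consider the matrix $\E_\nu[\hx(u^{[T]})\hx(u^{[T]})^\top]$. Its ranked eigenvalues have limits $\lambda_1\ge\lambda_2\ge\cdots$, which sum to $\zeta$ (Sec.~A.3). Define
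\begin{equation}
R(M)=\sum_{n>M}\lambda_n,
\end{equation}
and let $\mu_-$ and $\mu_+$ be the lower and upper limits of $1-\ln R(M)/\ln M$ as $M\to\infty$. If $\lambda_n\sim n^{-\mu}$, both equal $\mu$.

Upper bounds on $R$ need some control of the drive. Let $M_k(s,\eta)$ be the least number of sets of diameter at most $e^{-sk}$, in the distance $\max_{t<k}\|u_t-v_t\|$, that cover histories of total probability at least $1-\eta$. We call the drive \emph{tame} if two bounds hold for large $k$. First, $M_k(1,0)\le e^{Bk}$ for some $B$. Second, for all $h'>h$ and $\eta>0$ there is $s>0$ with $M_k(s,\eta)\le e^{h'k}$. We call a tame drive \emph{concentrated} if $\eta$ can be replaced by $e^{-sk}$. Every ergodic finite-alphabet source is tame, and so is every ergodic smooth invertible system, including the sampled Lorenz flow. Irreducible finite Markov chains and Gibbs states on uniformly hyperbolic attractors are concentrated (Sec.~C.1).

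\begin{thm}
(a) For every drive, $\mu_+\le1+(2+o(1))|\Lambda|/h$ as $\Lambda\to0$ from either side.

(b) For a tame drive, $\mu_->1$ at every $\rho\ne\rho_c$, whereas at $\rho_c$
\begin{equation}
\lim_{M\to\infty}R(M)\ln M=h/b.
\label{crit}
\end{equation}

(c) For a concentrated drive, as $\Lambda\to0$,
\begin{equation}
\mu_\pm=1+\frac{2|\Lambda|}{h}+o(|\Lambda|).
\label{mu}
\end{equation}
\end{thm}

The idea of the proof (Secs.~C.2 and C.3) is that a tree living for $k$ generations distinguishes about $e^{hk}$ histories. Hence $R(e^{hk})$ behaves like $\Pr(k<\tau<\infty)$. That probability decays as $1/(bk)$ at criticality and exponentially on both sides.

Equation~\eqref{mu} has the form of the Stringer bound, with equality to leading order, but the dimension in it is $h/|\Lambda|$. This is the dimension of a symbolic source when histories that first differ at lag $j$ are placed $e^{-|\Lambda|j}$ apart, and it diverges at the edge. By part (a), the bound $\lambda_n=O(n^{-1-2/d_\ell})$ fails in a whole neighborhood of $\rho_c$, for any finite $d_\ell$. This agrees with the known loss of smoothness of weakly damped responses to chaos \cite{HOY}. The value $1+2/d_\ell$ reported in Ref.~\cite{Roig} is therefore not the asymptotic critical exponent in our setting. It may still describe a finite range of ranks, since Eq.~\eqref{crit} cannot set in before $\ln M\approx h/b$.

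Finally, the spectrum determines readout performance. For a task with $\E_\nu y^2=1$ and a ridge parameter $\gamma>0$, define the score
\begin{equation}
S_\gamma(y)=1-\min_w\big\{\E_\nu(w\cdot\hx-y)^2+\gamma\|w\|^2\big\},
\end{equation}
again as $N\to\infty$ and then $T\to\infty$. The penalty is equivalent to noise of variance $\gamma$ on each coordinate of $\hx$. The capacity $\mathcal C(\gamma)$ is the sum of these limiting scores over an orthonormal basis of tasks \cite{Dambre,HuF}. No representation of unit norm can exceed $1/\gamma$.

\begin{thm}
Let the drive be tame and let $\gamma\to0$. At $\rho_c$,
\begin{equation}
\mathcal C(\gamma)=\frac{h+o(1)}{b\,\gamma\ln(1/\gamma)}.
\label{cap}
\end{equation}
At any other gain, $\mathcal C(\gamma)\le\gamma^{-1/\mu_--o(1)}$ with $1/\mu_-<1$. Within a fixed compact interval of positive gains, every gain whose capacity is at least that of $\rho_c$ has $|\Lambda|=O(1/\ln(1/\gamma))$.
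\end{thm}

The proof is in Sec.~C.4. The theorem concerns the total over all tasks. An individual task can have its optimum elsewhere, as is known for linear memory \cite{Haruna}.

In summary, the lifetime of one branching process controls separation, spectrum and capacity. Below the edge, long lifetimes are exponentially rare and remote inputs are barely visible. Above it, infinite trees carry a fraction $1-\zeta$ of the variance, which widens the state clouds without separating them, and long finite lifetimes are again exponentially rare. Only at $\Lambda=0$ are all trees finite with a heavy-tailed lifetime.

Two restrictions remain. The limit $N\to\infty$ is taken first, so we do not determine how finite size rounds the peak. Also, constant input power makes the branching law the same in every generation. Inputs of fluctuating power, fed without the extra channel, are not covered and may have different critical exponents.

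\clearpage
\section*{End Matter}

\subsection{Appendix A: Branching description of the reservoir}

\subsubsection{A.1. The critical gain}

Equation~\eqref{q} reads $1=\rho^2\kappa/q+\varepsilon^2/(dq)$. Since $\phi(x)/x$ decreases in $|x|$, the right side decreases in $q$ from $\infty$ to $0$. So $q$ is unique and smooth, has positive derivative in $\rho$, and runs from $\varepsilon^2/d$ to $\infty$.

Gaussian integration by parts gives
\[
G^{(i)}(c)=q^i\,\E[\phi^{(i)}(X)\phi^{(i)}(X')]/\kappa .
\]
Hence $G$ is smooth in $(\rho,c)$ up to $c=1$. With $1-p=\rho^2\kappa/q$, this yields the formulas for $m$ and $b$. As $\phi$ is not a polynomial, infinitely many $g_n$ are positive. Thus $\psi,\psi',\psi''>0$ on $[0,1]$.

Since $(\phi-\phi^3/3)'=\phi'^2$, a further integration by parts gives $G'(1)=\E[X(\phi-\phi^3/3)]/\E\phi^2$. This is the mean of $(1-z^2/3)\operatorname{artanh}(z)/z$, where $z=\phi(x)$, under the density proportional to $\phi(x)^2e^{-x^2/2q}$ on $x>0$. That function is increasing, because its coefficient of $z^{2n}$ is $\frac1{2n+1}-\frac1{6n-3}\ge0$ for $n\ge1$. The densities have monotone likelihood ratio in $q$, so $G'(1)$ is nondecreasing. It diverges as $q\to\infty$. Therefore $m=(1-p)G'(1)$ has positive derivative in $\rho$ and runs from $0$ to $\infty$.

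\subsubsection{A.2. The large-$N$ limit}

We use Gaussian conditioning \cite{Bolthausen,Yang}. List the states visited by finitely many sequences as $z_1,\dots,z_n$, so that each is a function of $W^{\rm in}$ and of the images of earlier ones under $W^{\rm res}$. Gram--Schmidt gives orthonormal vectors $o_1,\dots,o_n$. At a linear dependence, choose the new vector by any fixed measurable rule.

Each $o_i$ is determined by $W^{\rm in}$ and the vectors $W^{\rm res}o_l$ with $l<i$. Hence the $\omega_i=\sqrt N\,W^{\rm res}o_i$ are independent standard Gaussian vectors, independent of $W^{\rm in}$, and
\[
W^{\rm res}z_i=\sum_{l\le i}A_{il}\,\omega_l,\qquad(AA^\top)_{il}=z_i\cdot z_l/N .
\]
Every new overlap is thus an average, over $N$ independent Gaussian rows, of a function continuous in the bounded coefficients $A$. By the uniform law of large numbers, it differs by $o(1)$ from the Gaussian expectation at fixed $A$. That expectation is continuous in $AA^\top$. Induction gives $\hx(u)\cdot\hx(v)\to K(u,v)$, where
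\begin{equation}
K(u,v)=G\big(p\,u_0\cdot v_0+(1-p)K(u',v')\big)
\label{rec}
\end{equation}
and $u'$ omits the latest input. For the empty sequence, $K(\emptyset,\emptyset)=1$, and $K(\emptyset,v)=0$ for $v\neq\emptyset$ because $\phi$ is odd.

With probability tending to one, $\|W^{\rm res}\|\le3$ and $\|W^{\rm in}\|\le2\sqrt N$. Then $\hx$ is Lipschitz on $\U^T$ with a constant independent of $N$. So the convergence is uniform over sequences of bounded length.

For the Lyapunov exponent, add to the list the tangent vectors $\delta_n$ along one trajectory $x_n$, with $\delta_0\perp x_0$ deterministic and $\|\delta_0\|^2=N$. The same argument applies, with a quadratic envelope in the law of large numbers. If $\delta_n\cdot x_n/N\to0$, the Gaussian limit of $W^{\rm res}\delta_n$ is independent of the next preactivation. Therefore $\delta_{n+1}\cdot x_{n+1}/N\to0$ and $\|\delta_{n+1}\|^2/\|\delta_n\|^2\to\rho^2\E\phi'(X)^2$. This proves Eq.~\eqref{m}.

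\subsubsection{A.3. Trees and long sequences}

Put $n_u=\min(|u|,\tau)$. Conditioning on the links of the root shows that
\begin{equation}
K(u,v)=\E\Big[\mathbf 1_{n_u=n_v}\prod_{t<n_u}(u_t\cdot v_t)^{L_t}\Big]
\label{tree}
\end{equation}
solves Eq.~\eqref{rec} with its boundary values. Equation~\eqref{K} is a special case. For each tree the bracket is a positive semidefinite kernel.

For infinite histories, write $K_L(u,v)=\prod_t(u_t\cdot v_t)^{L_t}$ and
\begin{equation}
K_\infty(u,v)=\E[K_L(u,v);\tau<\infty].
\label{Kinf}
\end{equation}
This kernel has diagonal $\zeta$. It is continuous, being the uniform limit of $\E[K_L;\tau\le k]$.

We claim that $K(u^{[T]},v^{[T]})\to K_\infty(u,v)$ for $\nu\otimes\nu$-almost every pair. Since $\nu$ is ergodic with $h>0$, it has no atoms, so $u\ne v$ almost surely. By Poincar\'e recurrence for $\nu\otimes\nu$, there are then $c'<1$ and infinitely many lags with $u_t\cdot v_t\le c'$. Given the earlier generations, a nonempty generation has $L_t\ge1$ with probability at least $p$. By the conditional Borel--Cantelli lemma, $K_L=0$ almost surely on $\{\tau=\infty\}$, which proves the claim. The argument is unchanged if fixed recent inputs are prefixed to $u$ and $v$.

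The covariance matrix has the same nonzero eigenvalues as the integral operator on $L^2(\nu)$ with kernel $\hx(u^{[T]})\cdot\hx(v^{[T]})$. By bounded convergence, these operators tend to $K_\infty$ in Hilbert--Schmidt norm. So the $\lambda_n$ are the eigenvalues of $K_\infty$, whose trace is $\zeta$.

\subsubsection{A.4. Near-critical iteration}

We need a uniform version of Kolmogorov's survival estimate \cite{AN}. Related estimates describe depth scaling in feedforward networks \cite{Deep}.

Let $m_*=\psi'(\zeta)=e^{-\theta}$. For $\Lambda\le0$ we have $\theta=2|\Lambda|$. For $\Lambda>0$, strict convexity gives $m_*<1$, and $\zeta$ solves
\[
\int_0^1\psi'\big(1-r(1-\zeta)\big)\,dr=1 .
\]
By the implicit function theorem, $\zeta$ is smooth on $\rho\ge\rho_c$, with $1-\zeta=(m-1)/b+O(\Lambda^2)$. Hence $m_*=2-m+O(\Lambda^2)$ there. On both sides,
\begin{equation}
\theta=2|\Lambda|+O(\Lambda^2).
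\label{theta}
\end{equation}

Fix a compact interval $I$ of positive gains with $\rho_c$ in its interior. Below, $\asymp$ means equality up to factors bounded above and below, uniformly on $I$. Let $F(e)=\zeta-\psi(\zeta-e)$, and iterate $e_{t+1}=F(e_t)$ from an $e_0\in(0,\zeta]$ bounded away from zero. The choice $e_0=\zeta$ gives
\[
e_k=P_k:=\Pr(k<\tau<\infty).
\]

By Taylor's formula, $F(e)=m_*e-e^2D(e)$ with $D$ smooth and positive. Also $F(e)/e$ is smooth and positive on $[0,\zeta]$. So $r_t=1/e_t$ obeys
\begin{equation}
r_{t+1}=\frac{r_t}{m_*}+\beta(e_t),\qquad\beta(e)=\frac{eD(e)}{m_*F(e)} .
\label{r}
\end{equation}
The function $\beta$ is positive and smooth in $(\rho,e)$ on each closed side of $\rho_c$, and $\beta(0)=b$ at $\rho_c$. Summing gives
\begin{equation}
r_j=m_*^{-j}r_0+\sum_{t<j}m_*^{-(j-1-t)}\beta(e_t).
\label{sum}
\end{equation}
With $\sigma_j=\sum_{i=0}^jm_*^i$, it follows that
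\begin{equation}
e_j\asymp\frac{m_*^j}{\sigma_j}\le\frac{e^{-\theta j/2}}{j+1},
\label{e}
\end{equation}
where the last step is the arithmetic--geometric mean inequality. In particular $\beta(e_t)\to b$ as $t\to\infty$ and $\rho\to\rho_c$. So Eq.~\eqref{sum} becomes a Riemann sum, and
\begin{equation}
bj\,e_j\to\frac{|\xi|}{e^{|\xi|}-1}\quad\text{if }j\to\infty,\ 2\Lambda j\to\xi .
\label{elim}
\end{equation}
At $\rho_c$ this says $bkP_k\to1$.

The multipliers
\[
J_t=\frac{\partial r_{t+1}}{\partial r_t}=\frac{F'(e_t)e_t^2}{F(e_t)^2}=\frac1{m_*}-\beta'(e_t)e_t^2
\]
are bounded away from zero, and $m_*J_t=1+O((t+1)^{-2})$. Consequently
\begin{equation}
\prod_{t=i}^{j-1}J_t\asymp m_*^{-(j-i)},\qquad
\frac{\partial e_j}{\partial e_0}\asymp\frac{m_*^j}{\sigma_j^2}.
\label{der}
\end{equation}

\subsection{Appendix B: Universality and neighborhood separation}

\subsubsection{B.1. Linear readouts (Theorem 1)}

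Let $\mathcal H$ be the reproducing kernel Hilbert space of $K$ on finite sequences. If $K-\alpha K'$ is positive semidefinite for some $\alpha>0$, the space of the kernel $K'$ lies in $\mathcal H$ \cite{Aronszajn}.

Choose $n$ with $g_n>0$. With positive probability the tree is a chain of $k$ individuals with $n$ links each. Then $\tau=k$, $L_t=n-1$ for $t<k-1$, and $L_{k-1}=n$. By Eq.~\eqref{tree}, $\mathcal H$ contains every function $\mathbf 1_{|u|\ge k}\prod_{t<k}Q_t(u_t)$ with $Q_t$ a homogeneous polynomial of degree $L_t$.

On the unit sphere, these $Q_t$ include all polynomials of the same parity and lower degree. By Eq.~\eqref{sphere}, $\U$ and $-\U$ are disjoint, so a continuous function on $\U$ has both an even and an odd extension to their union. By Weierstrass's theorem and symmetrization, polynomials of either parity are dense in $C(\U)$. Since $n$ can be arbitrarily large, the uniform closure of $\mathcal H$ contains $\mathbf 1_{|u|\ge k}Y(u^{[k]})$ for every $Y\in C(\U^k)$. It therefore contains
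\[
y(u^{[k]})=\sum_{i=1}^k\mathbf 1_{|u|\ge i}\,[y(u^{[i]})-y(u^{[i-1]})],
\]
where $y(u^{[0]})=0$, and hence $y$ itself.

Finite sums $\sum_i\alpha_iK(\cdot,v^i)$ are dense in $\mathcal H$, whose norm dominates the supremum norm because $K(u,u)=1$. Choose such a sum within $\eta/2$ of $y$. The uniform convergence of Sec.~A.2 proves the first claim.

For $\rho<1/2$, the standard limit $\|W^{\rm res}\|\to2$ makes Eq.~\eqref{model} a contraction with a fixed constant $r<1$, with probability tending to one. Then $\|\hx(u)-\hx(u^{[T]})\|\le2r^T/\sqrt\kappa$ for all $u$, while $\|w\|\le\sum_i|\alpha_i|/\sqrt\kappa$. Take $T$ so large that truncation changes both the readout and $y$ by less than $\eta/8$. The second claim follows. \hfill$\square$

\subsubsection{B.2. The separation margin (Theorem 2)}

The inner product of two centroids is the mean overlap over two independent pasts. By Sec.~A.3 and the continuity of $K_\infty$, it tends to $K_\infty(u,v)$. The mean squared radius therefore tends to $1-\zeta$. The largest squared distance to the centroid has the same limit, because $K\ge\Pr(\tau\le k)$ within a cloud. With either notion of radius,
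\begin{equation}
\Delta(u,v)=\sqrt{2[\zeta-K_\infty(u,v)]}-2\sqrt{1-\zeta}.
\end{equation}
If $\zeta=1$, this is positive for $u\ne v$, since $\Pr(L_t\ge1)>0$ for every $t$. If $\zeta<1$, it is negative for close pairs by continuity.

The kernel $K_\infty$ is nondecreasing in each overlap $u_t\cdot v_t$. So $\Delta_j$ is attained by a pair that differs only at lag $j$, with overlap $c$. For that pair, $K_\infty=\psi^{\circ j}(G(pc+(1-p)\zeta))$. Thus
\[
\Delta_j=\sqrt{2e_j}-2\sqrt{1-\zeta},\quad e_0=\zeta-G(pc+(1-p)\zeta).
\]
Equation~\eqref{elim} and the expansion of $1-\zeta$ give Eq.~\eqref{scaling}.

It remains to locate the maximum. As $\rho\to\infty$, we have $p\to0$ and $\psi(1/2)\to(2/\pi)\arcsin(1/2)=1/3$. So for large gains $\zeta<1/2$, and $e_j\le\zeta$ gives $\Delta_j<0$. Choose $I$ to reach these gains. Below $I$, the bound $e_j\le m^j$ is exponentially small, uniformly in $\rho$. On $I$, Eq.~\eqref{e} shows that $\Delta_j\ge\Delta_j(\rho_c)$ forces $\theta j\le C$ for a constant $C$.

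In this window, $r_t\asymp t+1$ for $t\le j$, and the products of multipliers in Eq.~\eqref{der} are $\asymp1$. Differentiate Eq.~\eqref{r} in $\rho$ on either side of $\rho_c$:
\[
\dot r_{t+1}=J_t\dot r_t-\dot m_*r_t/m_*^2+O(1),\qquad\dot r_0=O(1).
\]
Summing gives $\dot r_j=-\dot m_*\Sigma_j+O(j)$ with $\Sigma_j\asymp j^2$. The window shrinks to $\rho_c$ as $j$ grows. Near $\rho_c$, the derivative $\dot m_*$ is bounded away from zero, positive below and negative above (Secs.~A.1 and A.4). So for large $j$, within the window, $e_j$ strictly increases up to $\rho_c$ and strictly decreases afterwards. The term $-2\sqrt{1-\zeta}$ is also maximal at $\rho_c$. \hfill$\square$

\subsection{Appendix C: Covariance spectrum and readout capacity}

\subsubsection{C.1. Examples of drives}

Finite-alphabet sources are tame by the Shannon--McMillan--Breiman theorem.

Now let the inputs be a bi-Lipschitz image of the state of a $C^2$ diffeomorphism of a closed manifold, under an ergodic measure. The Lorenz flow fits this setting after its vector field is cut off far from the attractor. Histories are orbits of the inverse map, which is Lipschitz, so the first tameness bound holds. For the second we use the theorem of Ref.~\cite{BORH}: for almost every $u$,
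\[
\lim_{s\downarrow0}\limsup_{k\to\infty}-\tfrac1k\ln\nu\{v:\max_{t<k}\|u_t-v_t\|\le e^{-sk}\}=h .
\]
Given $h'>h$ and $\eta$, there are therefore $s>0$ and a set of probability at least $1-\eta$ on which these balls have mass at least $e^{-h'k}$ for all $k\ge k_0$. A maximal disjoint family of them has at most $e^{h'k}$ members. The doubled balls cover the set and have diameter below $e^{-sk/2}$ for large $k$.

For irreducible finite Markov chains and for Gibbs states of H\"older potentials, the words of length $k$ with probability below $e^{-h'k}$ have exponentially small total mass when $h'>h$. On a uniformly hyperbolic attractor, a word of length $(1+O(s))k$ in a Markov partition fixes $k$ inputs to within $e^{-sk}$ \cite{Bowen}. These drives are thus concentrated.

\subsubsection{C.2. Lower bound on the spectral tail}

Fix $0<h_1<h_2<h_3<h$. Call a finite tree \emph{$k$-dense} if $L_t<\ell$ for at most $\delta k$ lags $t<k$. The constants $\ell$ and $\delta$ are chosen below and do not depend on $\rho$.

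\paragraph*{(i) Dense trees distinguish typical histories.}
We adapt Katok's counting argument \cite{Katok}. Choose a finite partition of $\U$ whose symbol process has entropy rate above $h_3$. Choose $\delta>0$ so small that, for large $k$, a Hamming ball of radius $4\delta k$ contains at most $e^{(h_3-h_2)k/2}$ words of length $k$. Inside the cells choose compact cores of total probability above $1-\delta$. Points in different cores have overlap at most some $c_0\in(0,1)$. Choose $\ell$ with $c_0^{\ell\delta}\le e^{-h_3}$.

Let $\Omega_k$ be the set of histories whose word of length $k$ has probability at most $e^{-h_3k}$ and which leave the cores at no more than $\delta k$ lags $t<k$. The Shannon--McMillan--Breiman and ergodic theorems give $\nu(\Omega_k)\to1$.

The pairs in $\Omega_k^2$ whose words differ in at most $4\delta k$ places have total mass at most $e^{-(h_2+h_3)k/2}$. For any other pair in $\Omega_k^2$ and any $k$-dense tree, at least $\delta k$ lags have $L_t\ge\ell$ and inputs in different cores. Then $K_L\le e^{-h_3k}$. Since $0\le K_L\le1$, for large $k$ every $k$-dense tree satisfies
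\begin{equation}
\iint_{\Omega_k^2}K_L^2\,d\nu\,d\nu\le e^{-h_2k}.
\label{HS}
\end{equation}

The operator $K_L$ has the nonzero spectrum of the second-moment matrix of the unit vectors $\bigotimes_tu_t^{\otimes L_t}$. Split that matrix into the contributions of $\Omega_k$ and of its complement. Equation~\eqref{HS} bounds the squared Hilbert--Schmidt norm of the first, and the second has trace $1-\nu(\Omega_k)$. By Ky Fan's inequality, the sum of the $M$ largest eigenvalues is subadditive. For $K_L$ this sum is thus at most
\[
\sqrt{Me^{-h_2k}}+1-\nu(\Omega_k),
\]
which is $o(1)$ for $k=\lceil\ln M/h_1\rceil$. Now apply Ky Fan's inequality to the mixture \eqref{Kinf}, whose components have trace one:
\begin{equation}
R(M)\ge(1-o(1))\,\Pr(\text{finite and $k$-dense}).
\label{low}
\end{equation}

\paragraph*{(ii) Long trees are dense near criticality.}
Put $\chi(s)=G(p/2+(1-p)s)$. For $t<k$, the branching property and convexity give
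\begin{align*}
&\E[2^{-L_t};k<\tau<\infty]\\
&\quad=\psi^{\circ t}(\chi(\zeta))-\psi^{\circ t}(\chi(\zeta-P_{k-t-1}))\\
&\quad\le(\psi^{\circ t})'(\chi(\zeta))\,\chi'(\zeta)\,P_{k-t-1}.
\end{align*}
Here $\chi'(\zeta)\le m_*\le1$, and the first factor is $\partial e_t/\partial e_0$ at $e_0=\zeta-\chi(\zeta)>0$. Divide by $P_k$ and use Eqs.~\eqref{e} and \eqref{der}:
\[
\Pr(L_t<\ell\mid k<\tau<\infty)\le\frac{C2^\ell\sigma_k}{\sigma_t^2\,\sigma_{k-t-1}}\le\frac{2C2^\ell}{\sigma_t}.
\]
The last step uses $\sigma_k\le\sigma_t+\sigma_{k-t-1}\le2\sigma_t\sigma_{k-t-1}$.

As $t\to\infty$, $1/\sigma_t\to1-m_*\le\theta$. Sum over $t<k$ and apply Markov's inequality to the number of lags with $L_t<\ell$. Equation~\eqref{low} becomes
\begin{equation}
R(M)\ge\big(1-C'\theta-o(1)\big)\,P_{\lceil\ln M/h_1\rceil},
\end{equation}
with $C'=2C2^\ell/\delta$ independent of $\rho\in I$.

At $\rho_c$ this gives $\liminf R(M)\ln M\ge h_1/b$. For $0<\theta<1/C'$, Eq.~\eqref{e} gives $\mu_+\le1+\theta/h_1$. Since $h_1<h$ is arbitrary, Eq.~\eqref{theta} yields Theorem 3(a), and the lower half of Eq.~\eqref{crit} follows as well.

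\subsubsection{C.3. Upper bound on the spectral tail}

Let $\Phi(u)$ be the orthogonal sum, over finite trees, of the vectors $\bigotimes_tu_t^{\otimes L_t}$ weighted by the square roots of the tree probabilities. Then $\Phi(u)\cdot\Phi(v)=K_\infty(u,v)$. So $R(M)$ is the least mean squared distance from $\Phi(u)$ to a subspace of dimension $M$.

Let $\Phi_k$ keep only the trees with $\tau\le k$. Since $2(1-K_L)\le\sum_tL_t\|u_t-v_t\|^2$,
\begin{equation}
\|\Phi(u)-\Phi_k(v)\|^2\le P_k+\frac{kp}{1-p}\max_{t<k}\|u_t-v_t\|^2 .
\label{up}
\end{equation}
Here we used $\E[L_t;\tau<\infty]=m_*^{t+1}p/(1-p)$, obtained by differentiating $\psi^{\circ t}(G(pc+(1-p)\zeta))$ at $c=1$. Given a cover, take the span of the vectors $\Phi_k(v)$, with one $v$ from each set. Uncovered histories contribute at most their probability. We use three covers, and let $R$ take the integer part of its argument.

First, the full cover of a tame drive gives
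\begin{equation}
R(e^{Bk})\le P_k+O(ke^{-2k}),
\label{crude}
\end{equation}
uniformly on $I$. By Eq.~\eqref{e}, $\mu_-\ge1+\min(\theta,2)/B$. This exceeds one at every $\rho\ne\rho_c$, since $I$ is arbitrary.

Second, at $\rho_c$, fix $h'>h$ and $\eta>0$. Cover probability $1-\eta$ with at most $e^{h'k}$ sets at depth $k$. Treat the remaining histories with the full cover at depth $k'=\lfloor h'k/B\rfloor$. Then
\[
R(2e^{h'k})\le P_k+\eta P_{k'}+o(1/k).
\]
Hence $\limsup R(M)\ln M\le(h'+\eta B)/b$. Letting $h'\downarrow h$ and $\eta\downarrow0$ completes Theorem 3(b).

Third, for a concentrated drive and $h'>h$,
\[
R(e^{h'k})\le P_k+e^{-sk}+O(ke^{-2sk}),
\]
with $s>0$ independent of $\rho$. Thus $\mu_-\ge1+\theta/h'$ whenever $\theta\le s$. With part (a) and Eq.~\eqref{theta}, this proves Theorem 3(c). \hfill$\square$

\subsubsection{C.4. Readout capacity (Theorem 4)}

Ridge regression with kernel operator $\mathcal K$ has score $\langle y,\mathcal K(\mathcal K+\gamma)^{-1}y\rangle$, which is continuous in operator norm. By Sec.~A.3,
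\begin{equation}
\mathcal C(\gamma)=\sum_n\frac{\lambda_n}{\lambda_n+\gamma}\le M+\frac{R(M)}\gamma
\label{Cup}
\end{equation}
for every $M$. Away from $\rho_c$, take $M=\lceil\gamma^{-1/\mu}\rceil$ with $\mu<\mu_-$, and let $\mu\uparrow\mu_-$.

At $\rho_c$, the choice $M=\lceil\gamma^{-1}/\ln^2(1/\gamma)\rceil$ and Eq.~\eqref{crit} give the upper half of Eq.~\eqref{cap}. For the lower half take $M=\lceil1/(\eta\gamma)\rceil$. Every $n>M$ has $\lambda_n\le1/n\le\eta\gamma$, so $\mathcal C\ge R(M)/[(1+\eta)\gamma]$. Let $\gamma\to0$ and then $\eta\to0$.

Finally, take $k=\lfloor\ln(1/\gamma)/(2B)\rfloor$. Equations~\eqref{e}, \eqref{crude} and \eqref{Cup} give
\[
k\gamma\,\mathcal C(\gamma)\le Ce^{-\theta k/2}+o(1),
\]
uniformly on $I$. At $\rho_c$ the left side tends to $h/(2Bb)>0$. A gain that does at least as well must therefore have $\theta k=O(1)$. Since $\theta\asymp|\Lambda|$ on $I$, this is the last claim. \hfill$\square$

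\end{document}
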